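\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper, margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SV}{\mathrm{SV}}
\newcommand{\mean}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\title{The gap problem for simplicial volume with fixed fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\geq 4$ we construct a CAT(0) group $\Gamma$ with a finite classifying space such that the simplicial volumes of closed $d$-manifolds with fundamental group $\Gamma$ are dense in $[0,\infty)$. This answers a question of L\"oh in the negative. More generally, we show that the null spaces of the $\ell^1$-seminorm on the finite-dimensional $d$-th homology of finitely presented groups are exactly the subspaces with a computable basis.
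\end{abstract}

\section{Introduction}
The simplicial volume of a $d$-manifold $M$ is the number
\[
\|M\| := \inf\{|c|_1\::\: c \text{ is a real singular cycle representing } [M]\},
\]
introduced by Gromov \cite{G}. Here and below manifolds are smooth, closed, connected and oriented. The same formula defines a seminorm $\|\cdot\|_1$ on the real homology of any space or group, and $\|M\|$ equals the seminorm of the image of $[M]$ in $H_d(\pi_1(M);\R)$.

Positive simplicial volume gives upper bounds for mapping degrees and lower bounds for Riemannian volumes, so one would like to know how small its positive values can be. In dimensions at most three they are bounded away from zero. In higher dimensions they are not.

\begin{thm}[\cite{HL1}]
For $d\geq 4$ the simplicial volumes of $d$-manifolds are dense in $[0,\infty)$.
\end{thm}

The examples behind this theorem have varying fundamental groups. So do the known examples of irrational simplicial volumes \cite{HL2, FFL}. This led L\"oh to study the sets
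\[
\SV_\Gamma(d) := \{\|M\|\::\: \dim M=d,\ \pi_1(M)\cong\Gamma\}.
\]

\begin{question}[{\cite[Question 1.2]{L}}]\label{question_gap}
Let $\Gamma$ be a finitely presented group with $\dim H_d(\Gamma;\R)<\infty$. Does $\SV_\Gamma(d)$ have a gap at zero, that is, does it avoid some interval $(0,\varepsilon)$?
\end{question}

She translated the question into one about the \emph{null space}
\[
N_d(\Gamma):=\{\alpha\in H_d(\Gamma;\R)\::\:\|\alpha\|_1=0\}
\]
and the subspace $B^d(\Gamma)\subset H^d(\Gamma;\R)$ of classes represented by bounded cocycles. A subspace is called \emph{rational} if it is spanned by rational classes.

\begin{thm}[{\cite[Theorem 1.7]{L}}]
Let $d\geq 4$ and let $\Gamma$ be as in Question \ref{question_gap}. Then $\SV_\Gamma(d)$ has a gap at zero if and only if $N_d(\Gamma)$ is rational, if and only if $B^d(\Gamma)$ is rational.
\end{thm}

With this criterion a positive answer is obtained in \cite{L} for hyperbolic groups, boundedly acyclic groups, Thompson's group $T$, and all groups with $\dim H_d(\Gamma;\R)\leq 1$, among others. The general case was left open. We show that the answer is negative, even for very tame groups.

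\begin{thm}\label{Theorem_CAT0}
For every $d\geq 4$ there exists a $\mathrm{CAT}(0)$ group $\Gamma$ with a finite classifying space such that $\SV_\Gamma(d)$ is dense in $[0,\infty)$.
\end{thm}

One can then ask how far from rational a null space can be. We answer this completely. Call a subspace of $\R^k$ \emph{computable} if it has a basis of vectors whose coordinates are computable real numbers.

\begin{thm}\label{Theorem_main}
Let $d=2$ or $d\geq 4$, and let $N\subset\R^k$ be a linear subspace. The following are equivalent.
\begin{enumerate}
\item There are a finitely presented group $\Gamma$ and an isomorphism $H_d(\Gamma;\Q)\cong\Q^k$ whose real extension takes $N_d(\Gamma)$ onto $N$.
\item The subspace $N$ is computable.
\end{enumerate}
\end{thm}

Two seminorms on $\R^k$ are bi-Lipschitz equivalent exactly when they have the same null space. Hence Theorem \ref{Theorem_main} classifies, up to this equivalence, the $\ell^1$-seminorms of the groups in Question \ref{question_gap} for $d\geq4$. We do not treat degree three. As an application we can prescribe the set $\SV_\Gamma(d)$ up to scaling and commensurability.

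\begin{cor}
Let $d\geq 4$ and let $\theta\in\R^k$ be a non-zero vector with computable coordinates. There are a finitely presented group $\Gamma$ with $\dim H_d(\Gamma;\R)=k$ and a constant $c>0$ such that $\SV_\Gamma(d)$ is the non-negative part of a subgroup of $\R$ commensurable with $c\cdot(\Z\theta_1+\dots+\Z\theta_k)$. In particular, the gap can fail with $\dim H_d(\Gamma;\R)=2$, which is the least possible value.
\end{cor}

\begin{proof}
Apply Theorem \ref{Theorem_main} to $N=\theta^\perp$. A seminorm with this null space has the form $c\,|\langle\theta,\cdot\rangle|$ with $c>0$. By Lemma \ref{lemma_realisation} below, $\SV_\Gamma(d)$ is its set of values on a lattice commensurable with $\Z^k$. For the last statement take $\theta=(1,\sqrt2)$.
\end{proof}

Both theorems rest on the idea used by Strza{\l}kowski \cite[Section 4]{S} to prove superadditivity of the simplicial volume under gluings. One retracts the universal covering of a glued space onto each of its pieces. The pieces are arranged in a tree, so a simplex survives in at most one of them. The dependence on the chosen retractions is then removed by averaging. For amenable gluings the cohomological form of this argument goes back to \cite{G, BBFIPP}. We use a form in which the edge group is arbitrary and the hypothesis is put on the cocycle instead. It serves three purposes: to turn an irrational angle into an irrational period, to pass to finitely presented groups, and to raise the degree while keeping the homology finite-dimensional.

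Irrational rotation numbers were used earlier to obtain irrational stable commutator lengths \cite{Z, C} and irrational simplicial volumes \cite{HL2, FFL}. Other borrowed ideas are credited where they appear.

\subsection*{Organization of this work}
Section \ref{section_prelims} collects notation and standard facts. In Section \ref{section_tree} we extend cocycles across amalgamated products. Section \ref{section_I} contains the proof of Theorem \ref{Theorem_CAT0}. In Section \ref{section_II} we realise every computable subspace in degree two, and in Section \ref{section_higher} we pass to higher degrees and complete the proof of Theorem \ref{Theorem_main}.

\section{Preliminaries}\label{section_prelims}
\subsection{Notation}
Homology and cohomology have real coefficients unless others are shown. A class is \emph{integral} if it comes from $H_*(\,\cdot\,;\Z)$. An \emph{$n$-cocycle} on a group $\Gamma$ always means a bounded $\Gamma$-invariant function $c:\Gamma^{n+1}\to\R$ with $\delta c=0$. In degree two we also use the inhomogeneous form $(x,y)\mapsto c(1,x,xy)$. For a function $b$ on $\Gamma$ we then write $\delta b(x,y)=b(x)+b(y)-b(xy)$.

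We use the following facts, for which see \cite{G, F}.
\begin{itemize}
\item \emph{Duality.} We have $\|\alpha\|_1=\sup\{\langle c,\alpha\rangle : \|c\|_\infty\leq 1\}$, the supremum being over cocycles. It suffices to use alternating cocycles. If $\Lambda<\Gamma$ is amenable, it suffices to use alternating cocycles that factor through $(\Gamma/\Lambda)^{n+1}$.
\item \emph{Mapping theorem.} Homomorphisms do not increase the seminorm. Epimorphisms with amenable kernel and classifying maps preserve it. Amenable groups have trivial bounded cohomology in positive degrees.
\item \emph{Products.} For classes of degrees $p$ and $q$ we have
\[
\|\alpha\|_1\|\beta\|_1\leq\|\alpha\times\beta\|_1\leq\tbinom{p+q}{p}\|\alpha\|_1\|\beta\|_1.
\]
\end{itemize}

We denote by $T=\langle a,b\mid a^2,b^3,(ab)^7\rangle$ the hyperbolic triangle group. It is perfect and has the rational homology of $S^2$. The generator of $H_2(T)$ has positive seminorm, as one sees by evaluating the hyperbolic area cocycle.

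\subsection{From classes to manifolds}
The next two lemmas are essentially contained in \cite{HL1, L}.

\begin{lemma}\label{lemma_realisation}
Let $d\geq 4$ and let $\Gamma$ be finitely presented. There is a subgroup $\Theta$ of the integral classes in $H_d(\Gamma)$, containing a fixed positive multiple of every integral class, such that $\SV_\Gamma(d)=\{\|\alpha\|_1:\alpha\in\Theta\}$. In particular, if there are integral classes of arbitrarily small positive seminorm, then $\SV_\Gamma(d)$ is dense in $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the image of the oriented bordism group $\Omega_d(B\Gamma)$. By Thom's theorem \cite{T} there is a positive integer, depending only on $d$, which multiplies every integral class into $\Theta$. Since $d\geq4$ and $\Gamma$ is finitely presented, surgeries on $0$-spheres and circles turn any representative of a bordism class into a connected one whose map to $B\Gamma$ is an isomorphism on fundamental groups. Now apply the mapping theorem. For density, take integer multiples of a class in $\Theta$ of small positive seminorm.
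\end{proof}

\begin{lemma}\label{lemma_irrational}
Suppose that $\dim H_n(\Gamma)<\infty$, that the integral classes form a lattice, and that $B^n(\Gamma)$ is not rational. Then $H_n(\Gamma)$ contains integral classes of arbitrarily small positive seminorm.
\end{lemma}

\begin{proof}
By duality $N_n(\Gamma)$ is the annihilator of $B^n(\Gamma)$, so it is not rational either. The integral classes in $N_n(\Gamma)$ therefore form a group of rank less than $\dim N_n(\Gamma)$. Hence the image of the integral lattice in the normed space $H_n(\Gamma)/N_n(\Gamma)$ has rank greater than the dimension of this space, and cannot be discrete.
\end{proof}

\section{Gluing along a tree}\label{section_tree}
\begin{defi}
Let $\Lambda<E$ be groups and let $n\geq2$. An $n$-cocycle $c$ on $E$ is \emph{$\Lambda$-reduced} if $c(x_0,\dots,x_n)=0$ whenever two of the cosets $x_0\Lambda$, $x_1\Lambda$, $x_2\Lambda$ coincide.
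\end{defi}

For example, an alternating cocycle that factors through $(E/\Lambda)^{n+1}$ is $\Lambda$-reduced.

\begin{prop}\label{prop_gluing}
Let $\Gamma=E*_\Lambda L$ be any amalgamated product. Every $\Lambda$-reduced $n$-cocycle $c$ on $E$ extends to a cocycle $C$ on $\Gamma$ that vanishes on $L^{n+1}$ and satisfies $\|C\|_\infty=\|c\|_\infty$.
\end{prop}

\begin{proof}
Let $\mathcal T$ be the Bass--Serre tree, with vertex set $\Gamma/E\sqcup\Gamma/L$ and edge set $\Gamma/\Lambda$. For $x\in\Gamma$ let $m(x)$ be the midpoint of the edge $x\Lambda$. Call the first edge of the geodesic from the vertex $E$ to $m(x)$ the \emph{direction} of $x$.

The group $E$ permutes the edges at the vertex $E$ transitively. So every coset $Ex$ has a representative $\bar x$ whose direction is $\Lambda$, and for the coset $E$ we take $\bar x=1$. Define a retraction $r:\Gamma\to E$ by $r(e\bar x)=e$. It is $E$-equivariant, and $r(x)\Lambda$ is the direction of $x$. Put
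\[
C(x_0,\dots,x_n):=\sum_{hE\in\Gamma/E}c\big(r(h^{-1}x_0),\dots,r(h^{-1}x_n)\big).
\]
By equivariance of $r$, each summand depends only on the coset $hE$.

Since $c$ is $\Lambda$-reduced, the summand of $hE$ vanishes unless $m(x_0)$, $m(x_1)$ and $m(x_2)$ lie in three different components of $\mathcal T\setminus\{hE\}$. At most one vertex of a tree has this property. Thus $C$ is well defined and $\|C\|_\infty\leq\|c\|_\infty$. It is $\Gamma$-invariant by construction, and $\delta C=0$ because each summand is closed.

If all $x_i$ lie in $E$, their edges meet at the vertex $E$. Seen from any other vertex of $\Gamma/E$, their midpoints lie in one component. So only the summand of $E$ remains, and $C=c$ on $E^{n+1}$. If all $x_i$ lie in $L$, the same argument shows that every summand vanishes.
\end{proof}

Together with duality this recovers a known fact.

\begin{cor}[\cite{BBFIPP}]\label{cor_amenable}
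If $\Lambda$ is amenable, then $E\to E*_\Lambda L$ preserves the seminorm in degrees at least two.
\end{cor}

\section{Irrational null spaces I}\label{section_I}
Let $\Delta$ be a torsion-free irreducible cocompact lattice in $\mathrm{PSL}_2(\R)\times\mathrm{PSL}_2(\R)$. We need two theorems about it: the group $H_1(\Delta;\Z)$ is finite \cite{Mar}, and the comparison map $H^2_b(\Delta)\to H^2(\Delta)$ is injective \cite{BM}.

Let $\Delta$ act on the hyperbolic plane through the first factor. The projection to this factor is injective and has dense image, and the elliptic elements form an open set. So some $g\in\Delta$ acts as a rotation about a point $o$. Its angle $2\pi\theta$ has $\theta\notin\Q$, because $\Delta$ is torsion-free. We glue a Klein bottle group to $\Delta$ along $g$:
\[
A:=\langle g,t\mid tgt^{-1}=g^{-1}\rangle,\qquad D:=\Delta*_{\langle g\rangle}A.
\]

\begin{prop}\label{prop_D}
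The subspace $B^2(D)$ is not rational.
\end{prop}

\begin{proof}[Proof of Theorem \ref{Theorem_CAT0}]
Both $\Delta$ and $A$ are CAT(0) groups with finite classifying spaces. The same holds for their amalgam $D$ over an infinite cyclic group \cite[Chapter II.11]{BH}. Let $Y$ be a hyperbolic manifold of dimension $d-2$. Then $\Gamma=D\times\pi_1(Y)$ also has both properties.

By Proposition \ref{prop_D} and Lemma \ref{lemma_irrational} there are integral classes $\gamma\in H_2(D)$ of arbitrarily small positive seminorm. Since $\|Y\|>0$, the product inequalities show that the classes $\gamma\times[Y]\in H_d(\Gamma)$ also have arbitrarily small positive seminorm. Lemma \ref{lemma_realisation} finishes the proof.
\end{proof}

Proposition \ref{prop_D} follows from two lemmas.

\begin{lemma}\label{lemma_injective}
The restriction map $B^2(D)\to H^2(\Delta)$ is injective.
\end{lemma}

\begin{lemma}\label{lemma_period}
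There is a class in $B^2(D)$ which is not rational and whose restriction to $\Delta$ is rational.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop_D}]
Suppose that $B^2(D)$ has a basis of rational classes. By Lemma \ref{lemma_injective} their restrictions to $\Delta$ are linearly independent rational classes. Hence any class in $B^2(D)$ with rational restriction has rational coordinates in this basis. This contradicts Lemma \ref{lemma_period}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma_injective}]
Let $w$ be a $2$-cocycle on $D$ whose class restricts to zero in $H^2(\Delta)$. By injectivity of the comparison map, $w|_\Delta=\delta b_1$ with $b_1$ bounded. By amenability of $A$, we have $w|_A=\delta b_2$ with $b_2$ bounded. On $\langle g\rangle$ the difference $b_1-b_2$ is a bounded homomorphism to $\R$, so it is zero.

The central extension of $D$ by $\R$ defined by $w$ thus has splittings over $\Delta$ and over $A$ that agree on $\langle g\rangle$. They combine to a splitting over $D$, so $[w]=0$ in $H^2(D)$.
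\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma_period}]
For $x_0,x_1,x_2\in\Delta$ let $c(x_0,x_1,x_2)$ be $\frac1{2\pi}$ times the signed area of the geodesic triangle with vertices $x_0o,x_1o,x_2o$. This cocycle is $\langle g\rangle$-reduced because $g$ fixes $o$. Let $C$ be its extension to $D$ from Proposition \ref{prop_gluing}.

For $x\in\Delta$, compose the differential of $x$ at $o$ with parallel transport from $xo$ back to $o$ along the geodesic. The result is a rotation through an angle $2\pi\tau(x)$, where $\tau(x)\in\R/\Z$. Note that $\tau(g)=\theta$. The holonomy around a hyperbolic triangle is a rotation through its area, up to a fixed sign. So, with the appropriate sign convention for area,
\[
c\equiv\delta\tau \pmod \Z.
\]
In particular $c$ has integer periods, and $[C]$ restricts to a rational class on $\Delta$.

Suppose that $[C]$ is rational. Then $nC$ has integer periods for some integer $n\geq1$. Since $H^2(D;\R/\Z)=\mathrm{Hom}(H_2(D;\Z),\R/\Z)$, there is a function $\beta:D\to\R/\Z$ with $nC\equiv\delta\beta$.

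On $\Delta$ the function $\beta-n\tau$ is a homomorphism. It has finite image because $H_1(\Delta;\Z)$ is finite. On $A$ the cocycle $C$ vanishes, so $\beta|_A$ is a homomorphism, and $2\beta(g)=0$ because $g$ is conjugate to $g^{-1}$ in $A$. Therefore $n\theta=n\tau(g)$ has finite order in $\R/\Z$. This contradicts the irrationality of $\theta$.
\end{proof}

\section{Irrational null spaces II}\label{section_II}
The goal of this section is the following realisation result.

\begin{prop}\label{prop_degree_two}
For every computable subspace $N\subset\R^k$ there are a finitely presented group $\Gamma$ and an isomorphism $H_2(\Gamma;\Z)\cong\Z^k$ that identifies $N_2(\Gamma)$ with $N$.
\end{prop}

We first realise $N$ in a recursively presented group and then improve the presentation.

\begin{lemma}\label{lemma_recursive}
For every computable subspace $N\subset\R^k$ there are a finitely generated recursively presented group $G$ and classes $\beta_1,\dots,\beta_k\in H_2(G;\Z)$ such that $\|\sum x_i\beta_i\|_1=0$ if and only if $x\in N$.
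\end{lemma}

\begin{lemma}\label{lemma_finite}
Let $G$ be finitely generated and recursively presented, and let $\beta_1,\dots,\beta_k\in H_2(G;\Z)$. There are a finitely presented group $H$ and classes $\gamma_1,\dots,\gamma_k\in H_2(H;\Z)$ such that for all $x\in\R^k$
\[
\tfrac16\Big\|\sum x_i\beta_i\Big\|_1\leq\Big\|\sum x_i\gamma_i\Big\|_1\leq\Big\|\sum x_i\beta_i\Big\|_1.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop_degree_two}]
The two lemmas give a finitely presented group $H$ and classes $\gamma_i$ such that $\|\sum x_i\gamma_i\|_1=0$ exactly for $x\in N$. We modify $H$ three times without changing these seminorms.

First take the free product with $k$ copies of $\Z^2$, and add the fundamental class of the $i$-th torus to $\gamma_i$. Tori have seminorm zero and $H$ is a retract of the new group, so the seminorms are unchanged. The classes $\gamma_i$ are now linearly independent.

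Next, for each element $h$ of a finite generating set in turn, amalgamate along $\langle h\rangle$ with a group $\mathrm{SL}_n(\Z)$, $n\geq3$, containing an element of the same order as $h$. The resulting group, still denoted by $H$, is finitely presented and perfect. The seminorms are unchanged by Corollary \ref{cor_amenable}. The classes remain independent by the Mayer--Vietoris sequence, since cyclic groups have trivial $H_2$.

Finally, let $\widetilde H\to H$ be the universal central extension, whose kernel is $H_2(H;\Z)$. Let $Z\cong\Z^k$ be the subgroup of this kernel spanned by the $\gamma_i$, and put $\Gamma=\widetilde H/Z$. This is a central extension of $H$ by a finitely generated abelian group, so it is finitely presented. The extension $\widetilde H\to\Gamma$ is again universal. Hence $H_2(\Gamma;\Z)$ maps isomorphically onto $Z\subset H_2(H;\Z)$. By the mapping theorem this map preserves the seminorm.
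\end{proof}

\subsection{Groups of locally constant functions}\label{subsection_functions}
Let $\mathfrak A$ be a finite set. The group $\Z^m$ acts on $\mathfrak A^{\Z^m}$ by $(v\xi)(w)=\xi(w+v)$. An \emph{effective subshift} is a subset $X\subset\mathfrak A^{\Z^m}$ of the following form: for some recursively enumerable family of clopen sets, $X$ consists of the configurations all of whose translates lie in every set of the family.

For a group $S$ let $C(X,S)$ be the group of locally constant functions $X\to S$. If $W\subset X$ is clopen and $s\in S$, let $s_W$ be the function equal to $s$ on $W$ and to $1$ elsewhere. Put $S[W]=\{s_W:s\in S\}$. In $C(X,S)\rtimes\Z^m$ we have $v s_Wv^{-1}=s_{vW}$. The commutator argument below is familiar from topological full groups \cite{Mat}.

\begin{lemma}\label{lemma_ring}
Let $S$ be a finitely presented perfect group and let $X$ be an effective subshift.
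\begin{enumerate}
\item Let $K$ be a subgroup of a group containing $C(X,S)$. The family of clopen sets $W$ with $S[W]\subset K$ is closed under intersections, differences and finite unions.
\item The group $C(X,S)\rtimes\Z^m$ is finitely generated and recursively presented.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S$ is perfect, the first part follows from the identities
\[
[s_V,s'_W]=[s,s']_{V\cap W},\qquad s_{V\setminus W}=s_V\,s_{V\cap W}^{-1},\qquad s_{V\cup W}=s_{V\setminus W}\,s_W.
\]
It implies that $C(X,S)\rtimes\Z^m$ is generated by $\Z^m$ and the groups $S[\{\xi:\xi(0)=a\}]$ for $a\in\mathfrak A$.

From a word in these generators one computes its image in $\Z^m$ and a finite table describing its image in $C(X,S)$. The table assigns a word in $S$ to each pattern on a finite subset of $\Z^m$. The word is trivial if and only if its image in $\Z^m$ is zero and, for each pattern, either the assigned word is trivial in $S$ or the pattern does not occur in $X$. Both alternatives are semi-decidable, the second by compactness. So the trivial words are recursively enumerable.
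\end{proof}

Lower bounds for seminorms will come from averaging over evaluation maps, as in the induction of bounded cohomology \cite{MS}.

\begin{lemma}\label{lemma_averaging}
Let $\Lambda$ act on a set $\Omega$ with an invariant mean $\mean$. Let $c$ be an alternating $n$-cocycle on a group $G$, with $n\geq 2$. Then
\[
c^{\mean}\big((h_0,\lambda_0),\dots,(h_n,\lambda_n)\big):=\mean\big(\omega\mapsto c(h_0(\omega),\dots,h_n(\omega))\big)
\]
is a $\Lambda$-reduced cocycle on $G^\Omega\rtimes\Lambda$ with $\|c^\mean\|_\infty\leq\|c\|_\infty$. If $G$ is mapped to the functions that are constant on $U\subset\Omega$ and trivial outside $U$, then $c^\mean$ pulls back to $\mean(U)\cdot c$.
\end{lemma}

\begin{proof}
Left multiplication by $(h,\lambda)$ replaces $h_i(\omega)$ with $h(\omega)h_i(\lambda^{-1}\omega)$. So $c^\mean$ is invariant, by the invariance of $c$ and of $\mean$. It is closed, alternating, and depends only on the cosets $(h_i,\lambda_i)\Lambda$. The norm bound is clear, and the last statement holds because $c(1,\dots,1)=0$.
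\end{proof}

\subsection{Proof of Lemma \ref{lemma_recursive}}
We encode $N$ by frequencies in an effective subshift, in the spirit of \cite{HM}. Let $B=N^\perp$ and $\mathfrak A=\{-1,0,1\}^k$. Define
\[
X:=\big\{\xi\in\mathfrak A^{\Z}\::\:\mathrm{dist}\big(\xi(p)+\dots+\xi(q),B\big)\leq k\text{ for all }p\leq q\big\}.
\]
Since $N$ is computable, the distance from an integer vector to $B$ can be computed to any precision. The forbidden words can therefore be enumerated, and $X$ is effective. By Lemma \ref{lemma_ring} the group $G=C(X,T)\rtimes\Z$ is finitely generated and recursively presented.

Fix $\alpha\in H_2(T;\Z)$ with $\|\alpha\|_1>0$. Let $\alpha_W\in H_2(G;\Z)$ be its image under $s\mapsto s_W$. Since $T$ is perfect, the K\"unneth formula shows that the diagonal $T\to T\times T$ takes $\alpha$ to $\alpha\times1+1\times\alpha$. Hence $\alpha_{V\cup W}=\alpha_V+\alpha_W$ for disjoint $V$ and $W$. Also $\alpha_{vW}=\alpha_W$, because inner automorphisms act trivially on homology. We obtain a shift-invariant linear map
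\[
I:C(X,\R)\to H_2(G),\qquad I(1_W)=\alpha_W.
\]
A non-negative $\varphi\in C(X,\R)$ is a sum $\sum t_j1_{W_j}$ with $t_j\geq0$ and $\sum t_j\leq\|\varphi\|_\infty$. So $\|I(\varphi)\|_1\leq2\|\alpha\|_1\|\varphi\|_\infty$ for every $\varphi$. Let $\beta_i$ be the value of $I$ on the $i$-th coordinate of $\xi(0)$. It is an integer combination of classes $\alpha_W$.

Let $x\in N$. By shift invariance,
\[
n\sum x_i\beta_i=I\big(\xi\mapsto\langle x,\xi(0)+\dots+\xi(n-1)\rangle\big).
\]
As $x$ is orthogonal to $B$, the function on the right is bounded by $k|x|$ for every $n$. Thus $\|\sum x_i\beta_i\|_1=0$.

Now let $x\notin N$. Choose $\theta\in B\cap[-1,1]^k$ with $\langle x,\theta\rangle\neq0$. Put $\xi_\theta(l)=\lfloor(l+1)\theta\rfloor-\lfloor l\theta\rfloor$, taking integer parts coordinatewise. A sum of $n$ consecutive terms differs from $n\theta$ by less than $1$ in each coordinate. Hence $\xi_\theta\in X$, and its average with respect to an invariant mean $\mean$ on $\Z$ is $\theta$.

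Evaluation along the orbit of $\xi_\theta$ defines a homomorphism $G\to T^{\Z}\rtimes\Z$. Take an alternating cocycle $c$ on $T$ with $\langle c,\alpha\rangle=1$, and pull $c^\mean$ back to $G$. By Lemma \ref{lemma_averaging} its value on $\alpha_W$ is $\mean(\{l:l\xi_\theta\in W\})$. Its value on $\sum x_i\beta_i$ is therefore $\langle x,\theta\rangle\neq0$, so this class has positive seminorm. \qed

\subsection{Proof of Lemma \ref{lemma_finite}}
Higman's theorem \cite{H} embeds every finitely generated recursively presented group in a finitely presented one, but it gives no lower bound for seminorms. We will apply it only to an auxiliary group $\Lambda$, with respect to which our cocycles are reduced.

Write $G=F/R$, where $F$ is free on a finite non-empty set. Let $\mathcal A$ consist of the free generators and their inverses. Let $r_0,r_1,\dots$ be a computable sequence of non-empty words, not necessarily reduced, that normally generates $R$. Write
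\[
r_n=a_{n,0}\cdots a_{n,m_n-1},\qquad a_{n,i}\in\mathcal A.
\]
Homology commutes with direct limits. So there is an $s$ such that all $\beta_i$ lift to the second integral homology of $P=F/\langle\langle r_0,\dots,r_s\rangle\rangle$.

\medskip
\emph{Step 1: a subshift that stores the relators.} For $0\leq i<m_n$ put $p(n,i)=1+i+m_0+\dots+m_{n-1}$. These numbers are pairwise distinct. We consider configurations on $\Z^3$ in which each site carries a letter from $\mathcal A$, possibly a mark $*$, and possibly a mark $\circ$. Let $e_1,e_2,e_3$ be the standard basis, and write $t=e_2$.

For $a\in\mathcal A\cup\{*,\circ\}$ let $U_a$ be the set of configurations with $a$ at the origin. Let $V_{n,i}$ be the set of configurations that have two consecutive marks $\circ$ on the axis $\Z e_3$ at positions $l$ and $l+p(n,i)$, for some $l\leq0<l+p(n,i)$. Let $X$ consist of the configurations all of whose translates $\eta$ satisfy the following conditions for all $n$ and $i$.
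\begin{enumerate}
\item[(X1)] If $\eta\in V_{n,i}$, then $\eta\in U_{a_{n,i}}$. If $\eta\in V_{n,0}$, then also $\eta\in U_*$.
\item[(X2)] We have $\eta\in V_{n,i}$ if and only if $t\eta\in V_{n,i+1}$, the second index being taken modulo $m_n$.
\item[(X3)] We have $(y,z,0)\eta\in V_{n,0}$ for some $0\leq y<2^{n+1}$ and $0\leq z<m_n$.
\end{enumerate}
These conditions are clopen and computable from $n$, so $X$ is an effective subshift. From now on $U_a$ and $V_{n,i}$ denote their intersections with $X$.

We define one point $\xi_0\in X$. Given $w=(y,z,u)\in\Z^3$, let $n$ be the $2$-adic valuation of $y$, with $n=0$ if $y=0$. Let $i$ be the remainder of $z$ modulo $m_n$. We call $(n,i)$ the \emph{type} of $w$. At $w$ put the letter $a_{n,i}$, the mark $*$ if $i=0$, and the mark $\circ$ if $p(n,i)$ divides $u$. Then $w\xi_0\in V_{n,i}$ if and only if $w$ has type $(n,i)$. Conditions (X1)--(X3) follow, so $\xi_0\in X$.

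\medskip
\emph{Step 2: the auxiliary group.} Let $S$ be the alternating group on $\{0,\dots,5\}$ and let $S_0$ be the stabiliser of $0$. Both are non-abelian simple groups. By Lemma \ref{lemma_ring},
\[
\Lambda:=C(X,S)\rtimes\Z^3
\]
is finitely generated and recursively presented. For $a\in\mathcal A\cup\{*\}$ consider the finitely generated subgroup
\[
K_a:=\langle e_3,\ S_0[X],\ S_0[U_\circ],\ S[U_a]\rangle<\Lambda.
\]
Each $V_{n,i}$ is a Boolean combination of translates of $U_\circ$ along $e_3$. Hence $S_0[V_{n,i}]\subset K_a$ by Lemma \ref{lemma_ring}. If $V_{n,i}\subset U_a$, then the conjugates of $S_0[V_{n,i}]$ by $S[U_a]$ generate $S[V_{n,i}]$. So (X1) gives
\begin{equation}\label{eq_K}
S[V_{n,i}]\subset K_{a_{n,i}}\qquad\text{and}\qquad S[V_{n,0}]\subset K_*.
\end{equation}

\medskip
\emph{Step 3: finitely many relations.} Let $f$ be a new generator. Put $\sigma=(0\,1\,2)_X\in\Lambda$ and $q_a=f\,a\,t^{-1}f^{-1}t$ for $a\in\mathcal A$. Let $E$ be the quotient of $\Lambda*F*\langle f\rangle$ by the following relations.
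\begin{enumerate}
\item[(R1)] $F$ commutes with $\Z^3$.
\item[(R2)] $q_a$ commutes with $K_a$ for each $a\in\mathcal A$, and $f$ commutes with $K_*$.
\item[(R3)] $F$ commutes with $\sigma F\sigma^{-1}$.
\item[(R4)] $r_0=\dots=r_s=1$.
\end{enumerate}
All the subgroups involved are finitely generated, so this amounts to finitely many relations.

We construct a homomorphism from $E$ to a wreath product. The group $\Lambda$ acts on $\Omega=\Z^3\times\{0,\dots,5\}$ by
\[
v\cdot(w,j)=(w+v,j),\qquad h\cdot(w,j)=\big(w,h(w\xi_0)(j)\big)\qquad(v\in\Z^3,\ h\in C(X,S)).
\]
The product $\mean$ of an invariant mean on $\Z^3$ with the uniform measure on $\{0,\dots,5\}$ is $\Lambda$-invariant.

Send $a\in\mathcal A$ and $f$ to the functions $\Omega\to G$ that are trivial outside $\Z^3\times\{0\}$ and whose values at $(w,0)$ are, respectively,
\[
a\qquad\text{and}\qquad f(w):=a_{n,0}\cdots a_{n,i-1},
\]
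where $(n,i)$ is the type of $w$. Relations (R1), (R3) and (R4) clearly hold in $G^\Omega\rtimes\Lambda$.

To check (R2), note that $q_a$ is sent to the function supported on $\Z^3\times\{0\}$ with value $f(w)\,a\,f(w+e_2)^{-1}$ at $(w,0)$. This function is invariant under $e_3$ and under $C(X,S_0)$. It is trivial at $(w,0)$ whenever $w\xi_0\in U_a$; for $i=m_n-1$ this uses $r_n=1$ in $G$. So it is also invariant under $S[U_a]$, and it commutes with $K_a$. The same argument applies to $f$ and $K_*$, because $f(w)=1$ when $i=0$.

We obtain a homomorphism
\[
\Phi:E\to G^\Omega\rtimes\Lambda
\]
which is the identity on $\Lambda$. In particular, $\Lambda$ embeds in $E$. Let $\bar F$ be the image of $F$ in $E$. The restriction of $\Phi$ to $\bar F$ yields an epimorphism $\bar F\to G$ whose kernel is the image of $R$.

\medskip
\emph{Claim}: this kernel is central in $\bar F$.

Fix $n$, and write $m=m_n$, $V=V_{n,0}$ and $f_i=t^{-i}ft^i$. By (X2) we have $V_{n,i}=t^iV$ and $t^mV=V$. By (R1), (R2) and \eqref{eq_K}, the element
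\[
f_i\,a_{n,i}\,f_{i+1}^{-1}=t^{-i}q_{a_{n,i}}t^i
\]
commutes with $t^{-i}S[V_{n,i}]t^i=S[V]$. For the same reason $f_0$ and $f_m$ commute with $S[V]$. The product of the displayed elements for $i=0,\dots,m-1$ is $f_0r_nf_m^{-1}$. Therefore $r_n$ commutes with $S[V]$.

By (R1), $r_n$ then commutes with $S[vV]$ for all $v\in\Z^3$. Finitely many of the sets $vV$ cover $X$ by (X3). Applying Lemma \ref{lemma_ring} to the centraliser of $r_n$, we see that $r_n$ commutes with $S[X]$. Thus $r_n=\sigma r_n\sigma^{-1}$, and this element commutes with $\bar F$ by (R3). The Claim follows.

\medskip
\emph{Step 4: gluing.} By Higman's theorem $\Lambda$ embeds in a finitely presented group $L$. Put
\[
H:=E*_\Lambda L.
\]
This group is obtained from $L*F*\langle f\rangle$ by imposing (R1)--(R4), so it is finitely presented.

By (R4) the map $P\to G$ factors through $\bar F$. So the classes $\beta_i$ have lifts $\bar\beta_i\in H_2(\bar F;\Z)$. Let $\gamma_i$ be their images in $H_2(H;\Z)$. By the Claim and the mapping theorem,
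\[
\Big\|\sum x_i\gamma_i\Big\|_1\leq\Big\|\sum x_i\bar\beta_i\Big\|_1=\Big\|\sum x_i\beta_i\Big\|_1.
\]

For the other inequality, let $c$ be an alternating $2$-cocycle on $G$ with $\|c\|_\infty\leq1$. By Lemma \ref{lemma_averaging}, $\Phi^*c^\mean$ is a $\Lambda$-reduced cocycle on $E$. Its restriction to $\bar F$ is the pullback of $\frac16c$, since $\mean(\Z^3\times\{0\})=\frac16$. Proposition \ref{prop_gluing} extends it to a cocycle $C$ on $H$ with $\|C\|_\infty\leq1$ and
\[
\Big\langle C,\sum x_i\gamma_i\Big\rangle=\tfrac16\Big\langle c,\sum x_i\beta_i\Big\rangle.
\]
Duality completes the proof. \qed

\section{Higher degrees}\label{section_higher}
The groups of Section \ref{section_II} may have infinite-dimensional homology above degree two. So we cannot just multiply them by a hyperbolic manifold group, as we did in Section \ref{section_I}. One more gluing removes the unwanted classes.

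\begin{prop}\label{prop_shift}
Let $H$ be finitely presented, let $n\geq2$ and let $m\in\{2,3\}$. There are a finitely presented group $H'$ and an isomorphism $H_n(H;\Q)\cong H_{n+m}(H';\Q)$ whose real extension takes $N_n(H)$ onto $N_{n+m}(H')$.
\end{prop}

For the converse implication in Theorem \ref{Theorem_main} we need the following.

\begin{lemma}\label{lemma_necessary}
If $\Gamma$ is finitely presented and $\dim H_d(\Gamma)<\infty$, then $N_d(\Gamma)$ is computable with respect to any basis of $H_d(\Gamma;\Q)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Theorem_main}]
The first condition implies the second by Lemma \ref{lemma_necessary}. Conversely, Proposition \ref{prop_degree_two} settles the case $d=2$. If $d\geq4$, then $d-2$ is a sum of twos and threes, and we apply Proposition \ref{prop_shift} repeatedly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_shift}]
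Let $\pi=T$ if $m=2$. If $m=3$, let $\pi$ be the fundamental group of a hyperbolic rational homology $3$-sphere. In both cases $\pi$ has the rational homology of $S^m$, and a generator $[\pi]$ of $H_m(\pi;\Q)$ has positive seminorm. By \cite{BDM}, the group $H$ embeds in a finitely presented acyclic group $L$. Put
\[
H':=(\pi\times H)*_{H}L,
\]
which is finitely presented. The inclusion $H\to\pi\times H$ is injective on homology. So the Mayer--Vietoris sequence and the K\"unneth formula give
\[
H_{n+m}(H';\Q)\cong H_{n+m}(\pi\times H;\Q)/H_{n+m}(H;\Q)\cong H_n(H;\Q).
\]
Under this isomorphism a class $\alpha$ corresponds to the image of $[\pi]\times\alpha$. By the product inequality, if $\|\alpha\|_1=0$, then this image has seminorm zero.

Suppose that $\|\alpha\|_1>0$. Choose an $n$-cocycle $u$ on $H$ with $\langle u,\alpha\rangle\neq0$ and an alternating $m$-cocycle $v$ on $\pi$ with $\langle v,[\pi]\rangle\neq0$. For $x_i=(y_i,h_i)\in\pi\times H$ put
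\[
c(x_0,\dots,x_{m+n})=v(y_0,\dots,y_m)\,u(h_m,\dots,h_{m+n}).
\]
This cup product is non-zero on $[\pi]\times\alpha$. It is $H$-reduced, because $m\geq2$ and $v$ vanishes when two of $y_0,y_1,y_2$ coincide. By Proposition \ref{prop_gluing} it extends to a cocycle on $H'$. Hence the image of $[\pi]\times\alpha$ has positive seminorm.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma_necessary}]
Identify $H_d(\Gamma)$ with $\R^k$, and represent the basis by rational cycles $z_1,\dots,z_k$ in the bar complex. We first observe, as in \cite{HL2}, that the seminorm can be computed from above. For $v\in\Q^k$ and $q\in\Q$, we have $\|v\|_1<q$ if and only if $|\sum v_iz_i+\partial b|_1<q$ for some rational chain $b$. Equality of words in $\Gamma$ is semi-decidable, and collecting equal terms can only lower the $\ell^1$-norm of a formal sum. So the pairs $(v,q)$ with $\|v\|_1<q$ are recursively enumerable.

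Let $B=N_d(\Gamma)^\perp$, and let
\[
K:=\{\theta\in\R^k\::\:\langle\theta,v\rangle\leq q\text{ for all such pairs }(v,q)\}.
\]
This is the unit ball of the dual norm on $B$. It is therefore a compact neighbourhood of $0$ in $B$. Its complement in $\R^k$ is the union of a recursively enumerable family of open rational half-spaces.

Reorder the coordinates so that $B$ projects isomorphically onto the first $r=\dim B$ of them. Fix a small rational $\varepsilon>0$. For $j\leq r$, the affine subspace $\{\varepsilon e_j\}\times\R^{k-r}$ then meets $K$ in exactly one point $\theta^j$. Take a rational box in this affine subspace containing $\theta^j$, and remove the enumerated half-spaces from it one at a time. By compactness the diameter of the remaining rational polytope tends to zero. This computes $\theta^j$ to any given precision.

The vectors $\theta^1,\dots,\theta^r$ form a computable basis of $B$. Solving the equations $\langle\theta^j,x\rangle=0$ for the first $r$ coordinates of $x$ gives a computable basis of $N_d(\Gamma)$.
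\end{proof}

\end{document}
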